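# A short proof of the Collins–Li theorem on complete Calabi–Yau metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins and Li constructed complete Calabi–Yau metrics on the complement of two proportional divisors in a Fano manifold. We give a proof without gluing, Tian–Yau metrics or weighted function spaces. The metric is a limit of solutions of Dirichlet problems. The derivative of these solutions with respect to the size of the domain is a nonnegative harmonic function, and this allows crude barriers to control the limit.

## 1. Introduction

**Theorem 1** (Collins–Li [CL]). *Let $\bar X$ be a Fano manifold of dimension $n\ge3$ with $-K_{\bar X}=(d_1+d_2)L_0$, where $L_0$ is a positive line bundle and $d_1,d_2$ are positive integers. Let $D_j=\{s_j=0\}\in|d_jL_0|$, $j=1,2$, be smooth divisors meeting transversally. Then $X=\bar X\setminus(D_1\cup D_2)$ carries a complete Kähler metric $\omega$ with*
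$$\omega^n=\mathrm{const}\cdot i^{n^2}\Omega\wedge\bar\Omega,\qquad \Omega=(s_1s_2)^{-1}.$$
*In particular, $\omega$ is Ricci-flat.*

### Previous work

The case of one smooth divisor is due to Tian and Yau [TY]. To my knowledge, the proof in [CL] is the only previous proof of Theorem 1. It has five parts:

1. Solve a homogeneous real Monge–Ampère equation by an ODE matching problem involving hypergeometric functions.
2. Near each $D_j$, insert a family of Tian–Yau metrics, using their exponential asymptotics [H].
3. Solve a Poisson equation on the Tian–Yau spaces, so that the error decays faster than quadratically.
4. Glue, with estimates in weighted Hölder norms.
5. Verify a weighted Sobolev inequality and apply the Tian–Yau–Hein existence theorem.

Collins, Tong and Yau [CTY] later solved the real equation for more divisors, and Wang [Wa] studied its non-archimedean counterpart. Liu and Zhu [LZ] use the same gluing scheme for a related problem. In the different setting of Euclidean volume growth, J. Liu [L] obtains complete metrics as limits of Ricci-flat metrics on expanding domains, using an iteration of harmonic corrections on the asymptotic cone.

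### What is new

We keep the leading-order ansatz of [CL], that is, their real equation and its boundary condition. We use none of their results. Part 1 is replaced by an explicit formula (§3). Parts 2–5 are replaced by a new existence criterion (Theorem 2) and one determinant computation (§4).

The criterion rests on the following observation. Let $U$ be a subsolution, and let $u_T$ solve the Calabi–Yau equation on $\{U\le T\}$ with boundary value $T$. Then $\partial_Tu_T$ is a nonnegative harmonic function on a Ricci-flat ball of radius about $\sqrt T$. Its gradient is therefore smaller than its value by a factor $T^{-1/2}$. So if $u_T-U=O(T^\gamma)$ with $\gamma<1/2$, the gradient is integrable in $T$, and $u_T$ can diverge only by additive constants. In Theorem 1 any $\gamma>2/(n+2)$ is available, which suffices exactly when $n\ge3$.

The proof also gives the leading term of the potential and the volume growth exponent $4n/(n+2)$ found in [CL] (§5). It does not give their finer description of the metric near infinity, which is not part of Theorem 1.

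### Notation and quoted results

Write $\mathrm{MA}(u)=(i\partial\bar\partial u)^n$, and $[\eta]=i\eta\wedge\bar\eta$ for a $(1,0)$-form $\eta$. We abbreviate plurisubharmonic to psh. The constant $C$ may change from line to line, and $f\asymp g$ means $C^{-1}g\le f\le Cg$.

Besides textbook facts, we use four standard theorems. Each is local or concerns compact manifolds.

**(T1)** [Y]. On a compact connected Kähler manifold with a nowhere vanishing holomorphic volume form $\Omega_Y$, every Kähler class contains a metric whose volume form is a constant multiple of $\Omega_Y\wedge\bar\Omega_Y$.

**(T2)** [GL, Theorem 1.1], extending [CKNS]. Let $M$ be a compact complex manifold of dimension at least $2$ with smooth boundary, and let $\mu$ be a smooth positive volume form. Suppose $U\in C^\infty(M)$ is strictly psh and $\mathrm{MA}(U)\ge\mu$. Then there is a strictly psh $u$, smooth up to the boundary, with $\mathrm{MA}(u)=\mu$ and $u=U$ on $\partial M$. By the comparison principle, $u$ is unique and $u\ge U$.

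**(T3)** [CY]. If $f\ge0$ is harmonic on a relatively compact ball $B(p,\rho)$ in a Ricci-flat manifold, then $|\nabla f(p)|\le Cf(p)/\rho$, where $C$ depends only on the dimension.

**(T4)** The Evans–Krylov and Schauder estimates; see [S, Chapter 2]. Fix a smooth positive volume form $\mu$. A family of smooth psh solutions of $\mathrm{MA}(u)=\mu$, with $u$ and $i\partial\bar\partial u$ locally uniformly bounded, is bounded in $C^\infty_{\rm loc}$.

## 2. An existence criterion

In this section $\bar X$ is a Fano manifold of dimension $n\ge2$, and $D=\{s=0\}$ is any reduced anticanonical divisor with simple normal crossings. Put $X=\bar X\setminus D$ and $\Omega=s^{-1}$. Let $\mu$ be a positive constant multiple of $i^{n^2}\Omega\wedge\bar\Omega$. Fix a Kähler form $\theta$ on $\bar X$, and a smooth Hermitian metric on $-K_{\bar X}$ such that $r=-\log|s|^2\ge1$.

We also fix a finite cover of $\bar X$ by *charts*. These are unit polydiscs whose coordinates $w_1,\dots,w_n$ extend past the closure, and such that each component of $D$ either misses the closure or is a coordinate hyperplane.

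**Theorem 2.** *Let $U$ be a smooth strictly psh function on $X$ such that*

**(a)** *$U\asymp r^\alpha$ for some $\alpha>1$, and $dU\neq0$ outside a compact set;*

**(b)** *$\mathrm{MA}(U)\ge\mu$ and $[\partial U]\wedge(i\partial\bar\partial U)^{n-1}\le CU\mu$.*

*For large $T$, let $u_T$ be the solution given by* (T2) *of*
$$\mathrm{MA}(u_T)=\mu\ \text{ on }X_T=\{U\le T\},\qquad u_T=T\ \text{ on }\partial X_T.$$
*Suppose that for some $0<\gamma<1/2$ and all large $T$,*

**(c)** *$u_T\le U+CT^\gamma$ on $X_T$.*

*Then there is a smooth function $u\asymp U$ on $X$ such that $i\partial\bar\partial u$ is a complete Kähler metric and*
$$\mathrm{MA}(u)=\mu,\qquad |u-U|\le CU^{2\gamma},\qquad |\nabla\sqrt u|\le C.$$

**Proof.** Fix $o\in X$ and a large $T_0$, and let $T\ge T_0$. The metric $\omega_T=i\partial\bar\partial u_T$ is Ricci-flat. Gradients and distances refer to $\omega_T$, and $\Delta=\operatorname{tr}_{\omega_T}i\partial\bar\partial$. Put
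$$e_T=u_T-U,\qquad c(T)=e_T(o).$$
By (T2) and (c),
$$0\le e_T\le CT^\gamma. \tag{1}$$

**Step 1: a gradient bound.** *If $c\le T/2$ is a constant and $v=u_T-c>0$ on $X_T$, then*
$$|\nabla\sqrt v|\le C, \tag{2}$$
*with $C$ independent of $c$ and $T$.*

Let $G=|\partial v|^2$ and $\Lambda=\max G/v>0$. We must bound $\Lambda$.

Near $\partial X_T$, write $u_T-T=a\,(U-T)$ with $a$ smooth. Since $U\le u_T\le T$, we have $0\le a\le1$. On $\partial X_T$ we have $\partial v=a\,\partial U$, and each term of $\omega_T-a\,i\partial\bar\partial U$ contains $\partial U$ or $\bar\partial U$. Hence, on $\partial X_T$,
$$G\mu=n[\partial v]\wedge\omega_T^{n-1}=n\,a^{n+1}[\partial U]\wedge(i\partial\bar\partial U)^{n-1}\le CT\mu .$$
As $v\ge T/2$ there, $\Lambda\le C$ if the maximum is attained on the boundary.

Otherwise $G-\Lambda v$ has an interior maximum, at a point where $G>0$. In normal coordinates there, $v_{j\bar k}=\delta_{jk}$, and
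$$0=\partial_j(G-\Lambda v)=\sum_kv_{jk}v_{\bar k}-(\Lambda-1)v_j .$$
By Cauchy–Schwarz, $\sum|v_{jk}|^2\ge(\Lambda-1)^2$. Since $\Delta v=n$ and $\mathrm{Ric}=0$, the Bochner formula gives
$$0\ge\Delta(G-\Lambda v)=\sum|v_{jk}|^2+n-n\Lambda\ge(\Lambda-1)(\Lambda-1-n).$$
Thus $\Lambda\le n+1$.

**Step 2: the derivative in $T$.** By (a), the domains $X_T$ vary smoothly. The linearized problem is the Dirichlet problem for $\Delta$, which is uniquely solvable. So $u_T$ depends smoothly on $T$, by the implicit function theorem and uniqueness.

Put $\dot u_T=\partial_Tu_T$. Differentiating the equation gives $\Delta\dot u_T=0$. If $T'>T$, then $u_{T'}\ge U=u_T$ on $\partial X_T$, so $u_{T'}\ge u_T$ on $X_T$ by comparison. Hence $\dot u_T\ge0$.

By (1), $u_T(o)\le T/4$. So (2), with $c=0$, gives $\operatorname{dist}(o,\partial X_T)\ge2\varepsilon\sqrt T$ for a fixed $\varepsilon>0$. By (T3), $|\nabla\dot u_T|\le C\dot u_T/\sqrt T$ on $B(o,\varepsilon\sqrt T)$. Integrating along paths from $o$, and using $\dot u_T(o)=c'(T)$, we get
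$$|\dot u_T(p)-c'(T)|\le C\,c'(T)\,\frac{\operatorname{dist}(o,p)}{\sqrt T}\qquad\text{if }\operatorname{dist}(o,p)<\varepsilon\sqrt T. \tag{3}$$

**Step 3: a rough distance bound.** Let $N$ be a large number, to be fixed in Step 4. Until then, no constant depends on $N$. Call $T$ *good* if
$$M(T):=\max_{X_T}\frac{|e_T-c(T)|}{U+N}\le\frac12 .$$
For good $T$, the function $v_T=u_T-c(T)+N$ satisfies
$$\tfrac12(U+N)\le v_T\le\tfrac32(U+N), \tag{4}$$
and (2) applies to it. We claim that
$$\operatorname{dist}(o,p)<\varepsilon t\qquad\text{if }t\ge N,\ p\in X_t,\text{ and }T\ge t^2\text{ is good}. \tag{5}$$

*A chain of discs.* There is a constant $A\ge1$ such that $p$ is joined to $o$ by a chain of at most $A\log t$ holomorphic discs $\phi:\{|\lambda|<1\}\to X_{At}$, each lying in a chart. Here consecutive points of the chain are $\phi(0)$ and $\phi(1/2)$.

To see this, write $p=(p_1,\dots,p_n)$ in a chart where $D=\{w_1\cdots w_k=0\}$, and take
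$$\phi(\lambda)=\big(p_1|p_1|^{-\lambda},\dots,p_k|p_k|^{-\lambda},p_{k+1},\dots,p_n\big).$$
Passing from $\phi(0)$ to $\phi(1/2)$ halves $\log|w_1|,\dots,\log|w_k|$. After $O(\log t)$ repetitions we reach a fixed compact subset of $X$. All these discs lie in $\{r\le2r(p)+C\}$, which is contained in $X_{At}$ for suitable $A$, by (a). Since $X$ is connected, a bounded number of small coordinate discs in a fixed compact set completes the chain.

*A bound for the metric.* On $X_{At}$ we have $v_T\le3At$. By (2) and (4), for large $N$, every unit ball centred in $X_{At}$ lies in $X_{8At}$. This set is compact in the interior of $X_T$, and $r\le Ct^{1/\alpha}$ on it.

Choose $l$ with $-lK_{\bar X}$ very ample, and a basis $s^l,\sigma_1,\sigma_2,\dots$ of its sections. The holomorphic functions $f_j=\sigma_j/s^l$ satisfy $|f_j|\le e^{Cr}$ and
$$\sum[df_j]\ge i\partial\bar\partial\log\Big(1+\sum|f_j|^2\Big)\ge C^{-1}\theta .$$
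Apply (T3) on the unit balls to the real and imaginary parts of $f_j$, after adding constants to make them nonnegative. This gives $|\nabla f_j|\le\exp(Ct^{1/\alpha})$ on $X_{At}$, and hence the first inequality in
$$\exp(-Ct^{1/\alpha})\,\theta\le\omega_T\le\exp(Ct^{1/\alpha})\,\theta\qquad\text{on }X_{At}. \tag{6}$$
The second follows from the first, because $\omega_T^n=\mu\le Ce^r\theta^n$.

*Length and area.* For a disc of the chain, write $\phi^*\omega_T=g\,[d\lambda]$, and let $B=\{|\lambda|<3/4\}$. Since $0\le v_T\circ\phi\le3At$, integration by parts against a cutoff function gives $\int_Bg\le Ct$. By (6) and the Cauchy estimates for $\phi$, we have $g\le e^{2R}$ on $B$, where $R=Ct^{1/\alpha}$.

Let $\lambda_0\in\{0,1/2\}$. Using polar coordinates about $\lambda_0$, the mean over $\lambda\in B$ of the $\phi^*\omega_T$-length of the segment from $\lambda_0$ to $\lambda$ is at most
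$$C\int_B\frac{\sqrt g}{|\lambda-\lambda_0|}\le C+C\sqrt{tR}.$$
Here we used $g\le e^{2R}$ where $|\lambda-\lambda_0|<e^{-R}$, and Cauchy–Schwarz elsewhere. Thus $\operatorname{dist}(\phi(0),\phi(1/2))\le C\sqrt{tR}$. Summing over the chain,
$$\operatorname{dist}(o,p)\le Ct^{(1+1/\alpha)/2}\log t .$$
Since $\alpha>1$, this proves (5) for large $N$.

**Step 4: every $T$ is good.** Let $p\in X_T$ and $t=U(p)+N$, where $N^2\ge T_0$. We claim that if every $\tau\in[T_0,T]$ is good, then
$$|e_T(p)-c(T)|\le C_1t^{2\gamma}, \tag{7}$$
with $C_1$ independent of $N$.

If $T\le t^2$, this follows from (1), with no goodness assumption. If $T>t^2$, integrate (3) over $[t^2,T]$, using (5). With (1) at the lower endpoint, this gives
$$|e_T(p)-c(T)|\le Ct^{2\gamma}+Ct\int_{t^2}^T\frac{c'(\tau)}{\sqrt\tau}\,d\tau .$$
Since $0\le c(\tau)\le C\tau^\gamma$ and $\gamma<1/2$, integration by parts gives
$$\int_{t^2}^T\frac{c'(\tau)}{\sqrt\tau}\,d\tau\le\frac{c(T)}{\sqrt T}+\frac12\int_{t^2}^T\frac{c(\tau)}{\tau^{3/2}}\,d\tau\le Ct^{2\gamma-1}.$$
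This proves (7).

Now fix $N$ so large that also $C_1N^{2\gamma-1}\le1/4$. Then $M(T_0)\le1/4$. Moreover, $M\le1/2$ on $[T_0,T]$ implies $M(T)\le1/4$. Since $M$ is continuous, every $T\ge T_0$ is good.

**Step 5: the limit.** By (4), (6) and (T4), the functions $v_T$ converge in $C^\infty_{\rm loc}(X)$ along a sequence $T\to\infty$. The limit $u$ is strictly psh and solves $\mathrm{MA}(u)=\mu$. The stated estimates follow from (2), (4) and (7). Finally, $\sqrt u$ is a proper function with bounded gradient, so the metric is complete. ∎

## 3. The model function

From now on $n\ge3$ and $\alpha=1+2/n$. In suitable coordinates, the ansatz of [CL] asks for a homogeneous convex function $F$ on the cone $\Gamma=\{(y,z):z>|y|\}$ with
$$F_z^{\,n-2}\det D^2F=\text{const},\qquad F_z=0\text{ on }\partial\Gamma .$$
The Legendre transform in $z$ makes this equation linear. This is a classical device; see [JX] for its use on similar degenerate equations. We simply write down the resulting solution and check it.

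**Lemma 3.** *There is a continuous function $F\ge0$ on $\mathbb R^2$, positively homogeneous of degree $\alpha$ and smooth on $\Gamma$, with the following properties. The derivative $q=F_z$ exists and is continuous on $\mathbb R^2$. It is positive on $\Gamma$ and zero elsewhere. On $\Gamma$ we have $F\asymp z^\alpha$, $yF_y\ge0$, and*
$$D^2F=V\,dy^2+H\,(dz-b\,dy)^2,\qquad q^{n-2}VH=4/n^2, \tag{8}$$
*where $V,H>0$, $|b|<1$, and $b$ has the sign of $y$. With $m=z-|y|$, we also have on $\Gamma$*
$$q\le Cz^{2/n},\qquad V\asymp z^{2/n-1},\qquad q^{n-1}V\asymp m,\qquad z(1-|b|)\le Cm. \tag{9}$$

**Proof.** First regard $y\in\mathbb R$ and $q>0$ as the independent variables. Define
$$S=y^2+q^n,\qquad V=\kappa S^{\frac1n-\frac12},\qquad P=\int_0^yV(\tau,q)\,d\tau,\qquad W=\frac n{n+2}SV-yP .$$
Since $V_q=-\frac{n-2}2q^{n-1}V/S$, we have
$$b:=-P_q=\frac{n-2}2\,\kappa\int_0^{yq^{-n/2}}(1+\tau^2)^{\frac1n-\frac32}\,d\tau .$$
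The integral converges at infinity and $n>2$. So we can choose $\kappa>0$ such that $b\to\pm1$ as $yq^{-n/2}\to\pm\infty$.

The formula for $b$ gives $b_q=-\frac{ny}{2q}b_y=\frac{ny}{2q}V_q$. Direct differentiation now yields
$$W_y=-P,\qquad W_q=\frac n2q^{n-1}V+yb, \tag{10}$$
$$W_{qq}=\frac{n(n-1)}2q^{n-2}V+\frac n{2q}SV_q=\frac{n^2}4q^{n-2}V .$$

Both $W$ and $W_q$ extend continuously to $q=0$, with
$$W(y,0)=-\kappa\Big(\frac n2-\frac n{n+2}\Big)|y|^\alpha,\qquad W_q(y,0)=|y|.$$
Under $(y,q)\mapsto(\lambda y,\lambda^{2/n}q)$ they are multiplied by $\lambda^\alpha$ and $\lambda$ respectively. As $W_q>0$ away from the origin, it follows that $W_q\asymp S^{1/2}$. Hence $q\mapsto W_q(y,q)$ increases strictly from $|y|$ to $\infty$.

Define $q(y,z)$ by $W_q(y,q)=z$ on $\Gamma$, and by $q=0$ elsewhere. This function is continuous, and it is smooth on $\Gamma$. Put
$$F=qz-W(y,q).$$
Then $F$ is continuous and homogeneous of degree $\alpha$, and $F_z=q$. Thus $F\ge-W(y,0)\ge0$, and $F>0$ on $\bar\Gamma\setminus\{0\}$. This gives $F\asymp z^\alpha$ on $\Gamma$.

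On $\Gamma$ we have
$$dF=P\,dy+q\,dz,\qquad dP=V\,dy-b\,dq,\qquad dz=b\,dy+W_{qq}\,dq .$$
So $yF_y=yP\ge0$ and $D^2F=V\,dy^2+W_{qq}\,dq^2$. This is (8), with $H=1/W_{qq}$.

The first two estimates in (9) follow from $z\asymp S^{1/2}$. Since $V$ decreases in $q$, and by (10),
$$m=\int_0^qW_{qq}\ge\frac{n^2}{4(n-1)}q^{n-1}V,\qquad m+|y|(1-|b|)=\frac n2q^{n-1}V .$$
These give the last two estimates, because $z(1-|b|)\le m+|y|(1-|b|)$. ∎

## 4. Proof of Theorem 1

We apply Theorem 2 with $s=s_1s_2$. The subsolution $U$ and the upper barrier needed for (c) both come from translates of $F$.

### 4.1. A metric on $L_0$

The manifold $Y=D_1\cap D_2$ is connected by the Lefschetz theorem, since $n\ge3$. The residue $\Omega_Y$ of $\Omega$ is a nowhere vanishing holomorphic volume form on $Y$.

*There is a Hermitian metric on $L_0$ with curvature $\theta>0$ on $\bar X$, such that $(\theta|_Y)^{n-2}$ is a constant multiple of $\Omega_Y\wedge\bar\Omega_Y$.*

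This is a standard extension argument. Start with a metric of curvature $\theta_0>0$. Take the potential on $Y$ given by (T1), and extend it to a smooth function $\varphi$ on $\bar X$. Let $\sigma=|s_1|^2+|s_2|^2$.

Along $Y$, the form $i\partial\bar\partial\sigma$ is semipositive with kernel $TY$. So for large $A$, the function $\varphi_1=\varphi+A\sigma$ is strictly $\theta_0$-psh on a neighbourhood $\{\sigma\le\delta\}$ of $Y$.

Off $Y$ we have $i\partial\bar\partial\log\sigma\ge-(d_1+d_2)\theta_0$. So $\varphi_2=(d_1+d_2+1)^{-1}\log\sigma+A'$ is strictly $\theta_0$-psh there. Choose $A'$ so that $\varphi_2>\varphi_1+1$ on $\{\sigma=\delta\}$. The regularized maximum of $\varphi_1$ and $\varphi_2$, extended by $\varphi_2$ to $\{\sigma\geq\delta\}$, is a smooth strictly $\theta_0$-psh function equal to $\varphi$ on $Y$. It defines the required metric.

### 4.2. A reference form

Rescale this Hermitian metric so that $x_j=-d_j^{-1}\log|s_j|^2\ge1$. Then $i\partial\bar\partial x_j=\theta$ on $X$, and $r=d_1x_1+d_2x_2$. Put
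$$E_j=e^{-x_j/2},\qquad E=E_1+E_2,\qquad y=\frac{x_1-x_2}2,\qquad \zeta=\frac{x_1+x_2}2+E .$$
The function $y$ is pluriharmonic. Since $E\le2e^{-1/2}<2$, the form
$$\Theta:=i\partial\bar\partial\zeta=(1-E/2)\,\theta+\tfrac14E_1[\partial x_1]+\tfrac14E_2[\partial x_2]$$
is Kähler on $X$. The term $E$ in $\zeta$ supplies the extra positivity that will produce a subsolution. In the rest of §4, norms of forms are taken with respect to $\Theta$.

**Lemma 4.** *For a suitable choice of the constant in $\mu$, we have on $X$*
$$\Theta^n\asymp E_1E_2\,\mu,\qquad|\partial(x_j+E)|^2\le\frac C{E_j},\qquad1+|\partial y|^2\asymp\frac1{E_1}+\frac1{E_2}, \tag{11}$$
$$\frac4{n^2}\,|\partial y\wedge\partial\zeta|^2\,\Theta^n=(1+O(E))\,\mu . \tag{12}$$

**Proof.** Work in a chart. Let $J\subset\{1,2\}$ index the divisors meeting it, and number the coordinates so that $D_j=\{w_j=0\}$ for $j\in J$. Use the coframe $\beta_j=dw_j/w_j$ for $j\in J$, and $\beta_j=dw_j$ otherwise.

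For $j\in J$, the form $\partial x_j+\beta_j/d_j$ is smooth on the closed chart, and $|w_j|\le CE_j$. For $j\in\{1,2\}\setminus J$, the function $x_j$ is smooth there and $E_j\asymp1$. Therefore
$$\Theta\asymp E_1[\beta_1]+E_2[\beta_2]+\sum_{j\ge3}[\beta_j],\qquad\mu\asymp[\beta_1]\wedge\dots\wedge[\beta_n].$$
In particular, $\partial E$ and all forms that are smooth on the closed chart have bounded norm. This gives (11).

For (12), use
$$|\partial y\wedge\partial\zeta|^2\,\Theta^n=n(n-1)\,[\partial y]\wedge[\partial\zeta]\wedge\Theta^{n-2}.$$
All factors on the right have bounded coefficients in the coframe $\beta$. If $J\ne\{1,2\}$, then $E\asymp1$, so (12) holds.

If $J=\{1,2\}$, we may set $E_1,E_2,w_1,w_2$ equal to zero in these coefficients, with an error $O(E)\mu$. Then $\Theta$ becomes $\theta|_Y$, and the right side becomes
$$\frac{n(n-1)}{4d_1^2d_2^2}\,[\beta_1]\wedge[\beta_2]\wedge(\theta|_Y)^{n-2}.$$
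Likewise $\Omega$ becomes $\beta_1\wedge\beta_2\wedge\Omega_Y$. By §4.1, the two resulting volume forms have a constant ratio, which is the same in all such charts. This ratio fixes the constant in $\mu$. ∎

### 4.3. The barriers

For $\ell\in\mathbb R$ define
$$U_\ell=F(y,\zeta+\ell).$$
We evaluate $q,V,H,b,m$ at $(y,z)$ with $z=\zeta+\ell$. In particular,
$$m=\min(x_1,x_2)+E+\ell .$$
Where $m>0$, the function $U_\ell$ is smooth, and (8) gives
$$i\partial\bar\partial U_\ell=q\,\Theta+V[\partial y]+H[\eta]>0,\qquad\eta=\partial\zeta-b\,\partial y . \tag{13}$$
This is a perturbation of $q\Theta$ of rank at most two. Its determinant relative to $\Theta$ is $Q+q^{n-2}VH|\partial y\wedge\partial\zeta|^2$, where
$$Q=q^n+q^{n-1}V|\partial y|^2+q^{n-1}H|\eta|^2 .$$
By (8) and (12),
$$\mathrm{MA}(U_\ell)=(1+O(E))\,\mu+Q\,\Theta^n, \tag{14}$$
and the first term does not depend on $\ell$.

**Lemma 5.** *There is $\ell_0\ge1$ such that $\mathrm{MA}(U_{\ell_0})\ge\mu$ on $X$. Moreover, there is $C$ such that for all $\ell\le\ell_0$,*
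$$\mathrm{MA}(U_\ell)\le\big(1+Ce^{-\min(x_1,x_2)/4}\big)\,\mu\qquad\text{on }\{m>0\}. \tag{15}$$

**Proof.** If $\ell\ge1$, then $z\ge m\ge\ell\ge1$ on $X$. By (9), $q^{n-1}V\ge\ell/C$ and $V\le C$. So $q^{n-1}\ge\ell/C$, and hence $q^n\ge\ell/C$. By (11),
$$Q\,\Theta^n\ge C^{-1}\ell\,(1+|\partial y|^2)\,\Theta^n\ge C^{-1}\ell E\mu,$$
with $C$ independent of $\ell$. For a large $\ell=\ell_0$, this dominates the error term in (14).

Now let $\ell\le\ell_0$ and $m>0$. By symmetry assume $x_2\le x_1$. Then $0\le b<1$, $z\le Cx_1$ and $m\le Cx_2$. Since $\eta=\partial(x_2+E)+(1-b)\partial y$, (11) gives
$$|\eta|^2\le C/E_2+2(1-b)|\partial y|^2 .$$
By (8) and (9), $q^{n-1}H=4q/(n^2V)\le Cz$. Using (9) again,
$$Q\le C\big(z^2+m|\partial y|^2+z/E_2\big).$$
By (11), it follows that
$$Q\,\Theta^n\le C\big(x_1^2E_1+x_2E_2\big)\mu\le Ce^{-x_2/4}\mu .$$
Together with (14), this proves (15). ∎

### 4.4. The hypotheses of Theorem 2

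Let $U=U_{\ell_0}$. By (13), it is smooth and strictly psh on all of $X$.

**Hypothesis (a).** We have $U\asymp z^\alpha\asymp r^\alpha$.

Suppose that $\partial U=F_y\,\partial y+q\,\partial\zeta$ vanishes at a point, where, say, $x_2\le x_1$. Since $q>0$, we get $\partial y\wedge\partial\zeta=0$. By (12), $E\ge1/C$, so $x_2\le C$.

If $y=0$, this also bounds $x_1$. If $y>0$, then $F_y\ge0$ and
$$(F_y+q)\,\partial y=-q\,\partial(x_2+E).$$
So $|\partial y|\le|\partial(x_2+E)|\le C$, and (11) gives $x_1\le C$. Thus the critical points of $U$ lie in a compact set.

**Hypothesis (b).** Lemma 5 gives $\mu\le\mathrm{MA}(U)\le C\mu$. For the position vector $\xi=(y,z)$, homogeneity gives
$$D^2F(\xi,\cdot)=(\alpha-1)\,dF,\qquad D^2F(\xi,\xi)=\alpha(\alpha-1)F .$$
By Cauchy–Schwarz, $(dF)^2\le\frac\alpha{\alpha-1}F\,D^2F$. By (13), it follows that $[\partial U]\le\frac\alpha{\alpha-1}U\,i\partial\bar\partial U$. This proves (b).

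**Hypothesis (c).** Let $T$ be large, and put
$$L=8\log T,\qquad\psi=(1-T^{-1})\,U_{-L}.$$
We claim that the continuous function $u_T-\psi$ has no local maximum at an interior point $p$ of $X_T$. Suppose it has one, and let $m$ be taken with $\ell=-L$.

If $m(p)>0$, then $\min(x_1,x_2)>L-2$ at $p$. There (15) gives
$$\mathrm{MA}(\psi)\le(1-T^{-1})^n(1+CT^{-2})\,\mu<\mu .$$
This contradicts the inequality $0<i\partial\bar\partial u_T\le i\partial\bar\partial\psi$ at $p$.

If $m(p)\le0$, take coordinates $w$ centred at $p$. There are holomorphic functions $f_1,f_2$ vanishing at $p$ such that
$$y-y(p)=\operatorname{Re}f_1,\qquad\zeta-\zeta(p)=\operatorname{Re}f_2+O(|w|^2).$$
The analytic set $Z=\{f_1=f_2=0\}$ has dimension at least $n-2\ge1$ at $p$. On $Z$, the function $y$ is constant and $\zeta-\zeta(p)=O(|w|^2)$. Since $F_z=0$ at $(y(p),\zeta(p)-L)$, we obtain
$$u_T-u_T(p)\le\psi-\psi(p)=o(|w|^2)\qquad\text{on }Z .$$
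For small $\delta>0$, the function $u_T-\delta|w|^2$ is then psh near $p$, and its restriction to $Z$ has a strict local maximum at $p$. This contradicts the maximum principle on analytic sets, and proves the claim.

We have $\psi\le U$, because $F\ge0$ and $F_z\ge0$. Also $u_T=U$ on $\partial X_T$. So on $X_T$,
$$u_T-U\le u_T-\psi\le\max_{\partial X_T}(U-\psi)\le1+\max_{\partial X_T}(U_{\ell_0}-U_{-L}).$$
On $\partial X_T$ we have $\zeta+\ell_0\le CT^{1/\alpha}$. The bound for $F_z=q$ in (9) therefore gives
$$u_T-U\le1+C(\ell_0+L)\,T^{2/(n\alpha)}\le CT^{2/(n+2)}\log T .$$
Since $n\ge3$, we can choose $\gamma$ with $2/(n+2)<\gamma<1/2$, and (c) holds.

Theorem 2 now gives a complete Kähler metric $\omega=i\partial\bar\partial u$ on $X$ with $\omega^n=\mu$. **This proves Theorem 1.** ∎

## 5. Growth of the potential and of volume

This section is not needed for Theorem 1.

**Proposition 6.** *For every $\delta>0$, the construction gives a solution with*
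$$u=F\Big(\frac{x_1-x_2}2,\frac{x_1+x_2}2\Big)+O\big(r^{4/n+\delta}\big),$$
*where the first term is comparable to $r^{1+2/n}$. For large $\rho$, we have $\operatorname{Vol}B(o,\rho)\asymp\rho^{4n/(n+2)}$.*

**Proof.** By (9), $U$ differs from the displayed first term by $O(r^{2/n})$. The expansion then follows from $|u-U|\le CU^{2\gamma}$, with $\gamma$ close to $2/(n+2)$.

Since $|\nabla\sqrt u|\le C$ and $u\asymp r^\alpha$, the ball $B(o,\rho)$ lies in $\{r\le C\rho^{2/\alpha}\}$. This set has volume at most $C\rho^{4/\alpha}$, and $4/\alpha=4n/(n+2)$.

For the lower bound we use an averaging argument in logarithmic coordinates, in the spirit of [LT]. In a chart centred on $Y$, define for $R\ge1$ and $\operatorname{Re}\xi_j>0$
$$\Phi_R(\xi_1,\xi_2,w')=(e^{-R\xi_1},e^{-R\xi_2},w'),\qquad f_R=\operatorname{dist}(o,\Phi_R(\cdot)).$$
Let $\Pi=\{|\xi_1-2|<1,\ |\xi_2-2|<1,\ |w'|<1/2\}$, and let $\Pi'$ be its image under $(\xi,w')\mapsto(\xi/2,w')$. Let $a(R)$ be the mean of $f_R$ over $\Pi$. For $R\ge2$, its mean over $\Pi'$ is $a(R/2)$.

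The psh function $u\circ\Phi_R$ is $O(R^\alpha)$ on a fixed neighbourhood of the closed convex hull of $\Pi\cup\Pi'$. So its Euclidean Laplacian has integral $O(R^\alpha)$ over that hull. This Laplacian bounds the squared Euclidean gradient of $f_R$, up to a constant. The Poincaré inequality gives
$$|a(R)-a(R/2)|\le CR^{\alpha/2},$$
and hence $a(R)\le CR^{\alpha/2}$.

Thus $\Phi_R$ maps at least half of $\Pi$ into $B(o,CR^{\alpha/2})$. On $\Pi$, the measure $\Phi_R^*\mu$ is comparable to $R^4$ times Lebesgue measure, and $\Phi_R$ is at most $CR^2$-to-one. Therefore $\operatorname{Vol}B(o,CR^{\alpha/2})\ge R^2/C$. ∎

## References

[CKNS] L. Caffarelli, J. J. Kohn, L. Nirenberg, J. Spruck, *The Dirichlet problem for nonlinear second-order elliptic equations II*, Comm. Pure Appl. Math. 38 (1985), 209–252.

[CL] T. C. Collins, Y. Li, *Complete Calabi–Yau metrics in the complement of two divisors*, Duke Math. J. 173 (2024), 3559–3604; arXiv:2203.10656.

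[CTY] T. C. Collins, F. Tong, S.-T. Yau, *A free boundary Monge–Ampère equation and applications to complete Calabi–Yau metrics*, arXiv:2402.10111.

[CY] S.-Y. Cheng, S.-T. Yau, *Differential equations on Riemannian manifolds and their geometric applications*, Comm. Pure Appl. Math. 28 (1975), 333–354.

[GL] B. Guan, Q. Li, *Complex Monge–Ampère equations and totally real submanifolds*, Adv. Math. 225 (2010), 1185–1223; arXiv:0910.1851.

[H] H.-J. Hein, *Gravitational instantons from rational elliptic surfaces*, J. Amer. Math. Soc. 25 (2012), 355–393.

[JX] T. Jin, J. Xiong, *A Liouville theorem for solutions of degenerate Monge–Ampère equations*, arXiv:1211.6183.

[L] J. Liu, *Complete Ricci-flat Kähler metrics with prescribed asymptotic cones*, arXiv:2612.13279.

[LT] Y. Li, V. Tosatti, *Diameter bounds for degenerating Calabi–Yau metrics*, J. Differential Geom. 127 (2024).

[LZ] G. Liu, B. Zhu, *Noncompactifiable Kähler threefolds with positive Ricci curvature*, arXiv:2611.25716.

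[S] Y.-T. Siu, *Lectures on Hermitian–Einstein metrics for stable bundles and Kähler–Einstein metrics*, DMV Seminar 8, Birkhäuser, 1987.

[TY] G. Tian, S.-T. Yau, *Complete Kähler manifolds with zero Ricci curvature I*, J. Amer. Math. Soc. 3 (1990), 579–609.

[Wa] Y. Wang, *Non-Archimedean Calabi–Yau potentials on certain affine varieties*, arXiv:2510.21677.

[Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation I*, Comm. Pure Appl. Math. 31 (1978), 339–411.
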